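\documentclass[11pt,tightenlines,eqsecnum,aps,amsmath,amssymb,nofootinbib,prd]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rmax}{\rho_{\rm max}}
\newcommand{\Nmax}{N_{\rm max}}
\newcommand{\keq}{k_{\rm eq}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ve}{\mathbf{e}}

\begin{document}

\title{Maximal Super-inflation for Power-law and Assisted Inflation\\ in Loop Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest number of e-foldings which super-inflation can provide after the bounce in loop quantum cosmology. Earlier simulations with exponential potentials indicated that multiple fields are roughly bounded by a single field with the equivalent steepness parameter. We prove that this bound is exact and is attained, for any number of fields and all initial conditions. We extend it to every positive potential which decreases at least exponentially along one direction of field space, including sums of exponentials with cross couplings. For steepness $k\le1$, the maximum is shown to equal $(\ln2-\frac12)/k^2+\frac13\ln k+\frac38$ with an error of less than one e-folding. For steep potentials it is $\frac16\ln2+2/(\sqrt3\,k)+O(k^{-2}\ln k)$. The equation of state at the bounce which gives the maximum is never $-1$. It approaches $-1$ linearly in $k$ for shallow potentials, and $+1$ exponentially fast for steep ones. No slow-roll approximation or numerical input is used.
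\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts for many properties of the early universe, but in general relativity (GR) it leaves open what happened at Planckian densities. It also leaves open the origin of the inflaton. Compactifications of higher dimensional theories typically supply several scalar fields with exponential potentials. In units $8\pi G=1$, a single field with $V\propto e^{-k\phi}$ drives power-law inflation when $k^2<2$ \cite{lucchin,halliwell}. Several steeper fields can do the same jointly, since their late time behavior is governed by the equivalent steepness $\keq$, with $\keq^{-2}=\sum_ik_i^{-2}$. This is assisted inflation \cite{lms}.

The classical dynamics of these models is well understood. The assisted solution is an attractor \cite{malik,coley}, and the mechanism survives cross couplings between the fields \cite{cmn}. More recently, Shiu, Tonioni and Tran have bounded the late time acceleration for sums of exponentials, using the convex hull of the exponents \cite{stt}. Christodoulidis has used differential inequalities to compare general potentials with exponential ones \cite{christ}. These results rely on the classical Friedmann equation and do not cover the Planck regime.

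In loop quantum cosmology (LQC), the big bang is replaced by a bounce at the density $\rmax\approx0.41\rho_{\rm Pl}$ \cite{aps,as}. In the effective description, the Hubble rate then grows until the density has dropped to $\rmax/2$ \cite{ps06}. This phase of super-inflation is very short if kinetic energy dominates, and can be long otherwise \cite{sloan}. Its duration has been examined with radiation \cite{xhz}, with several fields \cite{gupta}, and by analytic approximations for kinetic and potential dominated bounces \cite{bcl}. Phase portraits for the exponential potential are given in Ref.~\cite{lsw}.

The work closest to ours is that of Ranken and Singh \cite{rs}, who studied super-inflation in power-law and assisted inflation numerically. They observed that the maximum number of e-foldings for one field, $\Nmax(k)$, grows non-linearly as $k$ decreases. The equation of state at the bounce which gives the maximum, $w_{\rm opt}$, moved towards $-1$ for shallow potentials and towards $+1$ for steep ones. In thousands of runs with three and twenty fields, the number of e-foldings was roughly bounded by $\Nmax(\keq)$. To our knowledge, these observations have not been proved, and the functions involved have not been determined. The multi-field bound is not a consequence of the usual reduction to one field, which is exact only when the fields keep fixed ratios of their energies. General data at the bounce do not have this property.

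In this work we prove the multi-field bound in a sharp and more general form. If a positive potential for any number of fields satisfies $-\ve\cdot\nabla V\ge kV$ for some fixed unit vector $\ve$, then on every solution the number of e-foldings of super-inflation obeys
\be\label{main1}
N\le\Nmax(k).
\ee
For assisted inflation this holds with $k=\keq$, and we identify the solutions which give equality. We also determine the right hand side to within one e-folding for all $k\le1$:
\be\label{main2}
-\frac12<\Nmax(k)-\frac{C}{k^2}-\frac13\ln k<\frac54,\qquad C=\ln2-\frac12 .
\ee
The term $C/k^2$ is what one would guess by integrating the holonomy corrected slow-roll equation, as given for instance in Ref.~\cite{bcl}. That approximation fails at the bounce, where there is no Hubble friction, and it misses the logarithm. Finally, we obtain $\Nmax$ for steep potentials, and the rates at which $w_{\rm opt}$ approaches $\pm1$.

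The paper is organized as follows. In Sec.~II we recall the effective equations and rewrite them in variables which are regular at the bounce. Sec.~III treats a single field and derives (\ref{main2}) and the behavior of $w_{\rm opt}$. In Sec.~IV we prove (\ref{main1}) and apply it to assisted inflation and its generalizations. The results are summarized in Sec.~V.

\section{Effective dynamics of the spatially flat model}

We first state the effective equations of isotropic LQC, which are the starting point of our analysis. We then reduce them to two differential inequalities whose form does not depend on the number of fields.

\subsection{Effective equations in LQC}

Consider minimally coupled fields $\phi=(\phi_1,\dots,\phi_n)$ with kinetic energy $K=\frac12|\dot\phi|^2$ and a smooth potential $V(\phi)>0$. The energy density is $\rho=K+V$, and the equation of state is $w=(K-V)/\rho$. Let $b=c/p^{1/2}$, where $c$ and $p$ are the connection and the triad. The effective Hamiltonian constraint and Hamilton's equations give \cite{as}
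\be\label{eff}
\rho=\rmax\sin^2(\lambda b),\qquad H=\frac{\sin(2\lambda b)}{2\gamma\lambda},\qquad \dot b=-\gamma K,\qquad \ddot\phi+3H\dot\phi+\nabla V=0 .
\ee
Here $H=\dot a/a$, $\gamma$ is the Barbero-Immirzi parameter, $\lambda^2$ is the area gap, and $\rmax=3/(\gamma^2\lambda^2)$. Since $\rho>0$, we may take $0<\lambda b<\pi$. In terms of $h=\cos(\lambda b)$,
\be\label{fried}
H=h\sqrt{\rho/3},\qquad h^2=1-\frac{\rho}{\rmax},\qquad \dot h=(1-h^2)\sqrt{3/\rho}\,K,\qquad\dot\rho=-6HK .
\ee
The velocities are bounded by $\sqrt{2\rmax}$, so all solutions exist for all $t$. This is a special case of the singularity resolution discussed in Ref.~\cite{ps09}.

The bounce occurs at $h=0$. Super-inflation ends at $\rho=\rmax/2$, that is, at $h_*=1/\sqrt2$. Subscripts $B$ and $*$ will refer to these two instants. We write $N=\ln(a/a_B)$, and unless stated otherwise $N$ is evaluated at $h_*$.

\subsection{Variables adapted to the bounce}

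We assume throughout that there are a constant unit vector $\ve$ and a number $k>0$ such that
\be\label{slope}
-\ve\cdot\nabla V\ge kV .
\ee
The field $\psi=\ve\cdot\phi$ then satisfies
\be\label{psi}
\ddot\psi+3H\dot\psi\ge kV,\qquad \dot\psi^2\le2K .
\ee
Introduce
\be
s=\artanh h,\qquad u=\frac{\dot\psi}{\sqrt{2\rho}},\qquad \dd\sigma=\sqrt{3/\rho}\;V\dd t,\qquad\kappa=\frac{k}{\sqrt6}.
\ee
The variable $u\in(-1,1)$ is the familiar normalized velocity \cite{clw}, with $\sqrt\rho$ used in place of $\sqrt3H$. From (\ref{fried}),
\be
\dot s=\sqrt{3/\rho}\,K,\qquad \dot u=\frac{\ddot\psi+3H\dot\psi}{\sqrt{2\rho}}-3Hu\,\frac V\rho .
\ee
Denoting $\dd/\dd\sigma$ by a prime and using (\ref{psi}), we obtain
\be\label{ineq}
u'\ge\kappa-hu,\qquad s'=\frac KV\ge f(u),\qquad f(u)\equiv\frac{u^2}{1-u^2}.
\ee
Since $3H=h(\dot s+\dot\sigma)$, the expansion since the bounce splits into two parts,
\be\label{split}
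3N=y+m,\qquad y=\int_Bh\,\dd s=-\frac12\ln(1-h^2),\qquad m=\int_Bh\,\dd\sigma .
\ee
Super-inflation ends at $s_*=\ln(1+\sqrt2)$, where $y_*=\frac12\ln2$ on every solution. Hence $N>\frac16\ln2$, and maximizing $N$ amounts to maximizing $m$.

On every solution, $s$ increases strictly from $-\infty$ to $+\infty$. Indeed, $u'>0$ wherever $u=0$, so $u$ has at most one zero and $s$ is strictly increasing. Suppose $s$ were bounded in the future. Then $\rho$ would be bounded away from zero, and $\dot s+\dot\sigma=\sqrt{3\rho}$ would force $\sigma\to\infty$. We would also have $\int u^2\dd\sigma\le\int\dd s<\infty$. Integrating the first inequality in (\ref{ineq}) and using the Cauchy-Schwarz inequality would give $u(\sigma)-u(0)\ge\kappa\sigma-O(\sqrt\sigma)$, contradicting $|u|<1$. The same argument applies to the past. Thus every solution bounces exactly once, and super-inflation ends after a finite time.

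\section{A single field with an exponential potential}

For $V=V_oe^{-k\phi}$, both relations in (\ref{ineq}) are equalities:
\be\label{single}
u'=\kappa-hu,\qquad s'=f(u),\qquad h=\tanh s .
\ee
Each point $(s,u)$ with $|u|<1$ corresponds to one set of initial data, and $w=2u^2-1$. The trajectories are graphs over $s$ which do not cross. The field climbs the potential when $u<0$, and we call the zero of $u$ the turning point. It is useful to define
\be\label{z}
z=\frac{hu}{\kappa},\qquad \ell=\ln h,\qquad\text{so that}\qquad u'=\kappa(1-z),\qquad\dd z=(1-z)\,\dd m+z\,\dd\ell .
\ee
The slow-roll approximation would set $z=1$. On an exact solution $z$ vanishes at the bounce, and $z'>0$ wherever $z=1$ afterwards. So $z$ crosses $1$ at most once after the bounce. The velocity $u$ increases before this crossing and decreases after it.

By (\ref{split}) and (\ref{single}), $3N=\int_0^{s_*}h\,u^{-2}\dd s$. A trajectory with $u>0$ on all of $[0,s_*]$ lies above the one turning at $s=0$, and so has a smaller $N$. A trajectory with $u<0$ on all of $[0,s_*]$ lies below the one turning at $s_*$, with the same conclusion. It therefore suffices to consider trajectories which turn at some $s_0\in[0,s_*]$. Since $N$ is continuous in $s_0$, the maximum $\Nmax(k)$ is attained. We call any trajectory attaining it optimal, and denote its $w_B$ by $w_{\rm opt}$.

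The turning point is tied to $r=|u_B|$. Integrating $f(u)\,\dd u=(\kappa-hu)\,\dd s$ over the climb, on which $-r\le u\le0$, gives
\be\label{turn}
\kappa s_0\le\artanh r-r\le\kappa s_0+r\,y(s_0),\qquad w_B=2r^2-1 .
\ee

\subsection{Upper bounds on the number of e-foldings}

To separate the slow-roll contribution, define
\be\label{g}
g=\frac{y-h^2/2}{\kappa^2}=\frac1{\kappa^2}\sum_{j\ge2}\frac{h^{2j}}{2j},\qquad D=m-g .
\ee
Comparing power series, and then differentiating, we find
\be\label{gprop}
g\ge\frac{h^2y}{2\kappa^2}\ge\frac{h^4}{4\kappa^2},\qquad
\dd g=\frac{h^2\dd y}{\kappa^2}=\frac{h^4\,\dd\ell}{\kappa^2(1-h^2)}\ge z^2\dd m ,
\ee
where we used $\dd y=f(u)\,\dd m$. Since $g_*=3C/k^2$,
\be\label{ND}
N=\frac C{k^2}+\frac{\ln2}6+\frac{D_*}3,\qquad\dd D\le(1-z^2)\,\dd m .
\ee

We begin with the part of the trajectory next to the bounce. Let $Q$ be a point with $h_Q>0$ and $0\le z_Q<1$, and put $\zeta=h_Qu/\kappa$. Between the bounce and $Q$ we have $h\le h_Q$. Hence $\dd\zeta\ge(1-\zeta)\,\dd m$ and $\zeta\le z_Q$. Further, (\ref{gprop}) and $\dd y\ge u^2\dd m$ give $g_Q\ge\frac12\int\zeta^2\dd m$. For $0<\theta\le1$, dropping the region where the integrand is negative, we obtain
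\be\label{early}
m_Q-\theta g_Q\le\int\Big(1-\frac{\theta\zeta^2}2\Big)\dd m\le\int_{-\sqrt{2/\theta}}^{z_Q}\frac{1-\theta\zeta^2/2}{1-\zeta}\,\dd\zeta .
\ee

Take $\theta=1$, with $Q$ the turning point. This gives $D\le\frac12[\ln(1+\sqrt2)+\sqrt2-1]<0.648$ there, which is trivially true also for $s_0=0$. While $z$ rises from $0$ to $1$, (\ref{z}) and (\ref{ND}) give $\dd D\le(1+z)\,\dd z$, so $D$ gains at most $3/2$. Once $z>1$, $D$ decreases. Thus, from the turning point onwards,
\be\label{Dbound}
D<2.148 .
\ee
Inserting this in (\ref{ND}), we get for all $k>0$
\be\label{upper1}
\Nmax(k)<\frac C{k^2}+\frac56 .
\ee

For shallow potentials this can be improved, because $D$ keeps decreasing as the friction builds up. Let $k\le1/3$. Now choose $Q$ as the point where $z=2/3$, or as the end of super-inflation if this value is not reached. With $\theta=1/2$, (\ref{early}) gives
\be\label{DQ}
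D_Q\le\frac34\ln9+\frac29-\frac{g_Q}2<1.871-\frac{g_Q}2 .
\ee
For $u>0$ we have $\dd\ln u=z^{-1}(1-z)\,\dd m$, and therefore
\be\label{mono}
\dd(D-2\ln u)\le-\frac{(1-z)^2(z+2)}{z}\,\dd m\le0 .
\ee
Let $R$ be the last point of the super-inflationary phase at which $z\le\sqrt2$. Using $u=\kappa z/h$ in (\ref{mono}),
\be\label{DR}
D_R\le D_Q+\ln\frac92+2\ln\frac{h_Q}{h_R}.
\ee
If $z$ never reaches $2/3$, then $R=Q$ and (\ref{DR}) is trivial. Beyond $R$ we have $z^2>2$, so $\dd D\le-\frac12\dd g$ by (\ref{gprop}). There are two cases.

If $h_R\ge1/2$, then beyond $R$ we have $\dd g\ge\dd\ell/(2k^2)\ge4\,\dd\ell$. Hence $D_*\le D_R-2\ln(h_*/h_R)$. Combining this with (\ref{DQ}), (\ref{DR}) and $h_Q^2\le2\kappa\sqrt{g_Q}$ yields
\be\label{case1}
D_*<1.871+\ln(18\kappa)-\frac{g_Q-\ln g_Q}2<3.866+\ln k-\frac{g_Q-\ln g_Q}2 .
\ee
If $h_R<1/2$, we use (\ref{Dbound}) at $R$. Since $g$ increases by more than $0.466/k^2$ between $h=1/2$ and $h_*$,
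\be\label{case2}
D_*<2.148-\frac{0.233}{k^2}.
\ee
In the first case $g_Q-\ln g_Q\ge1$. In the second, $0.233/k^2+\ln k>0$ for $k\le1/3$. Either way $D_*<3.366+\ln k$, and (\ref{ND}) gives
\be\label{upper2}
\Nmax(k)<\frac C{k^2}+\frac13\ln k+\frac54 .
\ee
For $k\ge1/3$, (\ref{upper2}) follows from (\ref{upper1}). So it holds for every $k$.

\subsection{A matching lower bound}

For a lower bound we need only one good trajectory. Let $k\le1/2$, and take the trajectory which crosses $z=1$ at
\be
h_1=\sqrt{2\kappa}<h_*,\qquad u_1=\sqrt{\kappa/2}.
\ee
Beyond this point $z>1$ and $u\le u_1<h$. In particular $z\le h/h_1$, so $E\equiv h^4/\kappa^2$ satisfies $E\ge4z^4$. Moreover,
\be
\dd m=\frac{\dd y}{f(u)}=\frac{1-u^2}{1-h^2}\,\frac{E\,\dd\ell}{z^2}\ge\frac{E\,\dd\ell}{z^2},
\ee
and (\ref{z}) gives
\be\label{zineq}
z\,\dd\ell-\dd z\ge\frac{E(z-1)}{z^2}\,\dd\ell .
\ee
At $z=5/4$ this would imply $\dd z/\dd\ell\le z-4z^2(z-1)<0$. Hence $z$ stays below $5/4$.

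In the rest of this subsection, integrals run from $h_1$ to $h_*$. Integration by parts shows that $\int E^{-1}\dd z\ge0$, because $z-1$ is non-negative and initially zero while $E^{-1}$ decreases. Since $E=4$ at $h_1$, we also have $\int E^{-1}\dd\ell\le1/16$. Then (\ref{zineq}) gives
\be\label{zint}
\int(z-1)\,\dd\ell\le\frac{25}{16}\int\frac{z\,\dd\ell-\dd z}{E}\le\frac{125}{1024}.
\ee

Now put $L=\frac12\ln f(u)$. From $3\,\dd N=\dd y/u^2$ and $\dd L=(1-z)\,\dd m/[z(1-u^2)]$, we obtain the exact identity
\be\label{ident}
\dd(3N-g)=z(1+z)\,\dd L=2\,\dd L+(z+2)(z-1)\,\dd L .
\ee
As $u_*\ge\kappa/h_*$, the first term contributes
\be
2(L_*-L_1)\ge\ln\big[4\kappa(1-\kappa/2)\big]>\ln k+0.382 .
\ee
For the second term we use
\be
0\le-\dd L=\frac{\dd\ell-\dd z/z}{1-u^2}\le\frac{\dd\ell-\dd z/z}{1-\kappa/2}.
\ee
Because $z_*\ge1$, the integral of $(z+2)(z-1)\,\dd z/z$ is non-negative. With $z+2<13/4$ and (\ref{zint}), the second term therefore contributes at least
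\be
-\frac{13}4\cdot\frac{125}{1024}\cdot\frac1{1-\kappa/2}>-0.442 .
\ee
Finally, at $h_1$ we have $3N-g>-g_1$. The series (\ref{g}) shows that $g_1$ increases with $k$, and at $k=1/2$ it is less than $1.398$. Adding the three contributions gives $3N-g_*>\ln k-1.458$ at the end of super-inflation. Thus
\be\label{lower}
\Nmax(k)>\frac C{k^2}+\frac13\ln k-\frac12 .
\ee
On $1/2\le k\le1$ the right hand side is decreasing and smaller than $0.05$. There (\ref{lower}) follows from $N>\frac16\ln2$. Together with (\ref{upper2}), this proves (\ref{main2}).

\subsection{Steep potentials and the equation of state at the bounce}

As long as $z<1$, we may use $u$ as the independent variable:
\be\label{uparam}
\frac{\dd s}{\dd u}=G(u,s)\equiv\frac{f(u)}{\kappa-u\tanh s},\qquad\frac{\dd m}{\dd u}=\frac h{\kappa-hu}.
\ee
The last expression increases with $h$ for either sign of $u$, since its derivative is $\kappa/(\kappa-hu)^2$.

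\emph{Steep potentials.} If $k>\sqrt3$, then $\kappa>h_*$ and $z<1$ throughout super-inflation. Replacing $h$ by $h_*$ and integrating over $-1<u<1$ gives
\be\label{upper3}
\Nmax(k)<\frac{\ln2}6+\frac13\ln\frac{k+\sqrt3}{k-\sqrt3}.
\ee
For large $\kappa$, consider the trajectory with $\artanh u_*=X\equiv\ln\kappa$. Since $\dd(\artanh u)/\dd s=(\kappa-hu)/u^2\ge\kappa-1$, it passes from $-u_*$ to $u_*$ while $s$ changes by at most $2X/(\kappa-1)$. Therefore
\be\label{msteep}
m_*\ge\frac{2\tanh X}{\kappa+1}\Big(h_*-\frac{2X}{\kappa-1}\Big)=\frac{2h_*}\kappa-O\Big(\frac{\ln\kappa}{\kappa^2}\Big),
\ee
which matches (\ref{upper3}) to order $1/k$.

On the other hand, any trajectory turning at $s_0$ has $m_*\le\kappa^{-1}\tanh s_0+h_*/(\kappa-1)$. Comparing with (\ref{msteep}), an optimal one must have $s_0=s_*-O(\kappa^{-1}\ln\kappa)$. Then (\ref{turn}) gives $\artanh r=\kappa s_*+O(\ln\kappa)$. Since $1-w_B=2(1-r^2)$, it follows that $\ln(1-w_{\rm opt})=-2\kappa s_*+O(\ln\kappa)$.

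\emph{Shallow potentials.} By (\ref{ND}) and (\ref{lower}), an optimal trajectory has $D_*>\ln k-1.85$. For small $k$ this excludes the case (\ref{case2}), and (\ref{case1}) then forces $g_Q<15$. Hence $h_Q^2<8\kappa$. The turning point comes no later than $Q$, so $s_0=O(\sqrt\kappa)$ and $y(s_0)=O(\kappa)$. Using $\artanh r-r\ge r^3/3$ in (\ref{turn}), we get $r=O(\sqrt\kappa)$.

It remains to bound $r$ from below, and we do this for all $k$. Let $\eta$ be a small constant, and put
\be
\bar u=\eta\min(1,\sqrt\kappa),\qquad\bar s=\bar u^3/\kappa,\qquad\text{so that}\qquad\bar s\le\eta^3,\qquad\bar u\bar s/\kappa\le\eta^4 .
\ee
The error terms below are uniform in $\kappa$. In the rectangle $0\le u\le\bar u$, $0\le s\le\bar s$, we have $z\le\eta^4$, $G=(1+O(\eta))u^2/\kappa$ and $\partial_sG=O(u^3/\kappa^2)$. A trajectory with $s_0\le\bar s/3$ therefore reaches $\bar u$ at $s\le(\frac23+O(\eta))\bar s$. Now increase $s_0$ by a sufficiently small $\delta>0$. Since $\int_0^{\bar u}\partial_sG\,\dd u=O(\eta^4)$, this raises $s(u)$ by $(1+O(\eta))\delta$ on $[0,\bar u]$. The effect on $m_*$ has three parts.

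On the climb, $h$ is larger at each $u$ and the range of $u$ is longer, so $m$ does not decrease. On $[0,\bar u]$, (\ref{uparam}) shows that $m$ gains $(1+O(\eta))\,\delta\,\bar u/\kappa$. After it reaches $\bar u$, the new trajectory lies below the old one, so $\dd m/\dd s=h/f(u)$ is larger at each $s$. The only loss is that this last part starts later, by $(1+O(\eta))\delta$ in $s$. The loss is at most
\be
\Big(\frac23+O(\eta)\Big)\frac{\bar s\,\delta}{\bar u^2}=\Big(\frac23+O(\eta)\Big)\frac{\delta\,\bar u}\kappa .
\ee
For small enough $\eta$, the gain exceeds the loss. An optimal trajectory must thus have $s_0>\bar s/3$, and (\ref{turn}) gives $\artanh r-r>\bar u^3/3$. In particular $r>0$, and $r^2$ is at least a constant times $\kappa$ for small $\kappa$.

We have now established the following properties of the single field model.

\medskip\noindent
(i) For $k\le1$, $\Nmax(k)$ obeys (\ref{main2}). For every $k$ it obeys (\ref{upper1}). As $k\to\infty$,
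\be
\Nmax(k)=\frac{\ln2}6+\frac2{\sqrt3\,k}+O\Big(\frac{\ln k}{k^2}\Big).
\ee

\noindent
(ii) For every $k$, an optimal solution is moving up the potential at the bounce, so $w_{\rm opt}>-1$. There are constants $c_1,c_2>0$ such that every optimal solution satisfies
\begin{align}
&c_1k\le1+w_{\rm opt}\le c_2k&&\text{for small }k,\\
&\ln(1-w_{\rm opt})=-\sqrt{2/3}\,\ln(1+\sqrt2)\,k+O(\ln k)&&\text{as }k\to\infty .
\end{align}

These statements can be compared with the simulations of Ref.~\cite{rs}, which report about $0.8$ e-foldings for $k=1$, about $8$ for $k=0.16$, and as many as $50$ for $k=0.06$. Our bounds give $\Nmax(1)<1.03$, $6.4<\Nmax(0.16)<8.2$ and $52.2<\Nmax(0.06)<54.0$. They also show that $60$ e-foldings of super-inflation are possible for $k\le0.056$ and impossible for $k\ge0.057$.

\section{Assisted inflation}

We return to an arbitrary number of fields and any potential satisfying (\ref{slope}). Motion transverse to $\ve$ has two opposite effects. It dissipates energy, which shortens super-inflation. It also increases the friction and reduces the share of potential energy, which slows down $\psi$ and can prolong the phase. Because of this competition, we do not compare solutions with the same data at the bounce. Instead, we match the multi-field solution to a single field solution at the instant when $z=1$, and compare backwards and forwards from there.

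\subsection{Comparison with a single field}

Take any solution, with the bounce at $\sigma=0$ and the end of super-inflation at $\sigma_*$. It satisfies (\ref{ineq}).

\emph{Removing the excess force.} Let $\sigma_0$ be the zero of $u$ in $[0,\sigma_*]$. If there is none, set $\sigma_0=0$ when $u>0$, and $\sigma_0=\sigma_*$ when $u<0$. Using the function $h(\sigma)$ of the given solution, define $v$ by
\be\label{v}
v'=\kappa-hv,\qquad v(\sigma_0)=0 .
\ee
With $I=\exp\int h\,\dd\sigma$, we have $(Iu)'\ge\kappa I=(Iv)'>0$. Hence $0\le v\le u$ after $\sigma_0$, and $u\le v\le0$ before it. In both cases,
\be\label{vineq}
s'\ge f(u)\ge f(v).
\ee
The curve $(s,v)$ has the same $m$ as the original solution, since $h(\sigma)$ is unchanged.

The quantity $hv/\kappa$ starts from zero. Wherever it equals $1$, we have $v'=0$ and $h'v>0$, so it crosses $1$ at most once. Let $\sigma_1$ be the time of this crossing, or $\sigma_1=\sigma_*$ if there is none. Let $(S,U)$ be the single field trajectory of (\ref{single}) through the point $(s_1,v_1)$ reached at $\sigma_1$. We show that it accumulates at least as much $m$ on each side of this point.

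\emph{Before the matching point.} Here $z<1$ on both curves, so they are graphs $s(v)$ and $S(v)$ over the velocity. They start at their respective bounces, at $v_B$ and $U_B$, and by (\ref{v}) and (\ref{vineq})
\be
\frac{\dd s}{\dd v}\ge G(v,s),\qquad\frac{\dd S}{\dd v}=G(v,S),\qquad s(v_1)=S(v_1).
\ee
We claim that $s\le S$ on the common range. By the mean value theorem, $\dd(s-S)/\dd v\ge q(v)(s-S)$, where $q$ is an average of $\partial_sG$ and is continuous for $v<v_1$. If $s-S$ were positive somewhere, it would remain positive for all later $v<v_1$. If $z<1$ at the matching point, $q$ is bounded up to $v_1$, so $s-S$ could not vanish there. If $z=1$ at the matching point, then $v_1>0$. Since $\partial_sG\ge0$ for $v>0$, $s-S$ would be non-decreasing near $v_1$, and again could not vanish. This proves the claim.

It follows that $U_B\le v_B$, for otherwise $s(U_B)>0=S(U_B)$. Since $h/(\kappa-hv)$ is non-negative and increases with $h$,
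\be\label{before}
\int_0^{\sigma_1}h\,\dd\sigma=\int_{v_B}^{v_1}\frac{\tanh s\;\dd v}{\kappa-v\tanh s}\le\int_{U_B}^{v_1}\frac{\tanh S\;\dd v}{\kappa-v\tanh S}.
\ee

\emph{After the matching point.} If $\sigma_1<\sigma_*$, both velocities are positive on the remaining interval, and we use $s$ as the independent variable. Now $\kappa-hv\le0$, so (\ref{vineq}) gives
\be
\frac{\dd v}{\dd s}=\frac{\kappa-hv}{s'}\ge\frac{\kappa-hv}{f(v)},\qquad\frac{\dd U}{\dd s}=\frac{\kappa-hU}{f(U)},\qquad v(s_1)=U(s_1).
\ee
The right hand side is smooth for velocities in $(0,1)$. The standard comparison theorem for a scalar equation gives $v\ge U>0$. Therefore
\be\label{after}
\int_{\sigma_1}^{\sigma_*}h\,\dd\sigma=\int_{s_1}^{s_*}\frac{h\,\dd s}{s'}\le\int_{s_1}^{s_*}\frac{h\,\dd s}{f(v)}\le\int_{s_1}^{s_*}\frac{h\,\dd s}{f(U)} .
\ee

The right hand sides of (\ref{before}) and (\ref{after}) add up to $m_*$ for the single field trajectory. By (\ref{split}), the given solution has no more e-foldings than this trajectory, and so $N\le\Nmax(k)$. This proves (\ref{main1}).

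The argument also identifies the case of equality. Equality in (\ref{before}) requires $s\equiv S$, and equality in (\ref{after}) requires $s'=f(v)$. So $N=\Nmax(k)$ implies $s'=f(v)$ throughout, and then $u=v$ by (\ref{vineq}). Both inequalities in (\ref{psi}) must then be equalities. Thus, during super-inflation, the fields move parallel to $\ve$, the condition (\ref{slope}) is saturated, and $(s,u)$ is an optimal single field trajectory.

As a first consequence, $\Nmax(k)$ is strictly decreasing. Indeed, a single field with steepness $k'>k$ satisfies (\ref{slope}) strictly, so even its optimal solution has $N<\Nmax(k)$.

\subsection{Assisted inflation and more general potentials}

For assisted inflation, $V=\sum_iV_i$ with $V_i=V_{o,i}\,e^{-k_i\phi_i}$ and $V_{o,i},k_i>0$. Choose $e_i=\keq/k_i$. This is a unit vector, and $\psi$ is the weighted mean field of Malik and Wands \cite{malik}. At every point of field space,
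\be
-\ve\cdot\nabla V=\sum_i\frac{\keq}{k_i}\,k_iV_i=\keq V,
\ee
so (\ref{main1}) applies with $k=\keq$.

The gradient of $V$ is parallel to $\ve$ exactly on the line where $V_i=(\keq/k_i)^2V$ for all $i$. This line is itself parallel to $\ve$. Motion along it solves the field equations and reproduces the single field model with steepness $\keq$, so the bound is attained. Conversely, the fields can move parallel to $\ve$ for an interval of time only on this line. We conclude:

\medskip\noindent
(i) In assisted inflation, the maximum of $N$ over all initial conditions is exactly $\Nmax(\keq)$. It is reached only by optimal single field solutions on the line where $V_i\propto k_i^{-2}$.

\medskip\noindent
(ii) Adding a field strictly increases the maximum, since it lowers $\keq$. For $n\ge k_1^2$ fields of equal steepness $k_1$,
\be
-\frac12<\Nmax-\frac{Cn}{k_1^2}+\frac16\ln\frac n{k_1^2}<\frac54 .
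\ee

\medskip
For $k_1=1.5$, the value used in Ref.~\cite{rs}, (\ref{upper1}) shows that twenty fields give fewer than $2.56$ e-foldings. Sixty e-foldings are impossible with $n\le695$ and possible with $n\ge716$.

The same bound covers cross couplings. Let
\be
V=\sum_jV_{o,j}\,e^{-\alpha_j\cdot\phi},\qquad V_{o,j}>0,
\ee
with finitely many exponent vectors $\alpha_j$ whose convex hull does not contain the origin. Let $\alpha$ be the point of the hull closest to the origin. Its role in the late time classical dynamics is known from Ref.~\cite{stt}. Since $\alpha_j\cdot\alpha\ge|\alpha|^2$ for all $j$, (\ref{slope}) holds with $\ve=\alpha/|\alpha|$ and $k=|\alpha|$. Hence
\be\label{hull}
N\le\Nmax(|\alpha|).
\ee

If the $\alpha_j$ are linearly independent, (\ref{hull}) cannot be improved. To see this, write $\alpha=\sum_j\theta_j\alpha_j$ with $\theta_j\ge0$ and $\sum_j\theta_j=1$. Every term with $\theta_j>0$ has $\alpha_j\cdot\ve=|\alpha|$. By linear independence, the terms of $V$ can be given any positive values at the bounce by choosing $\phi_B$. If all $\theta_j$ are positive, choose the $j$-th term to be $\theta_jV$. Then $-\nabla V=\alpha V$ along the whole line through $\phi_B$ in the direction $\ve$, and an optimal single field solution is realized. If some $\theta_j$ vanish, take the corresponding terms arbitrarily small at the bounce. Solutions depend continuously on parameters over a finite time, so $N$ comes arbitrarily close to $\Nmax(|\alpha|)$.

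Two further extensions need no new argument. First, the comparison did not use the value of $s_*$. The single field model therefore also maximizes the expansion between the bounce and any prescribed lower density. Second, the potential entered only through (\ref{psi}). On a complete curved field space, suppose a smooth function $\psi$ has a non-negative Hessian, $|\nabla\psi|\le1$ and $-\nabla\psi\cdot\nabla V\ge kV$. Then $\dot\psi^2\le2K$ and
\be
\ddot\psi+3H\dot\psi=\dot\phi^i\dot\phi^j\nabla_i\nabla_j\psi-\nabla\psi\cdot\nabla V\ge kV,
\ee
so (\ref{main1}) holds again. An example is the metric $\dd\psi^2+e^{2\beta\psi}\dd\chi^2$ with $\beta\ge0$ and $V=e^{-k\psi}W(\chi)$, for any smooth $W>0$.

\section{Summary}

Super-inflation adds e-foldings of quantum geometric origin to power-law and assisted inflation. We have determined how many it can add in the effective dynamics of LQC. For any number of fields and any initial conditions, the answer is controlled by the rate $k$ at which the potential falls along one fixed direction. A single exponential with this rate is the extremal case. For assisted inflation, this turns the approximate bound seen in the simulations of Ranken and Singh into an equality for the maximum. The bound also applies to potentials with cross couplings, where it is set by the convex hull of the exponents.

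For shallow potentials, the maximum is $(\ln2-\frac12)/k^2+\frac13\ln k+\frac38$ to within $7/8$ of an e-folding. It thus grows linearly with the number of identical fields, with a negative logarithmic correction. For steep potentials it decreases to the massless value $\frac16\ln2$, with a correction $2/(\sqrt3\,k)$. The optimal solution always climbs the potential at the bounce. Its share of kinetic energy there is of order $k$ for small $k$, while its share of potential energy is exponentially small for large $k$.

Some questions remain open. We have bounded the constant term in (\ref{main2}) but not computed it, and we have not shown that the optimal solution is unique. The comparison needs a fixed direction, or a convex function on field space. It does not cover a bound on $|\nabla V|/V$ alone, or curved field spaces of the kind which support rapidly turning trajectories. A fluid such as radiation changes the first inequality in (\ref{ineq}), and in anisotropic models the Hubble rate is no longer fixed by the density. It will be interesting to see whether the matching argument of Sec.~IV can be adapted to these cases.

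\begin{thebibliography}{99}
\bibitem{lucchin} F.~Lucchin and S.~Matarrese, Phys. Rev. D \textbf{32}, 1316 (1985).
\bibitem{halliwell} J.~J.~Halliwell, Phys. Lett. B \textbf{185}, 341 (1987).
\bibitem{lms} A.~R.~Liddle, A.~Mazumdar and F.~E.~Schunck, Phys. Rev. D \textbf{58}, 061301 (1998).
\bibitem{malik} K.~A.~Malik and D.~Wands, Phys. Rev. D \textbf{59}, 123501 (1999).
\bibitem{coley} A.~A.~Coley and R.~J.~van den Hoogen, arXiv:gr-qc/9911075.
\bibitem{cmn} E.~J.~Copeland, A.~Mazumdar and N.~J.~Nunes, Phys. Rev. D \textbf{60}, 083506 (1999).
\bibitem{stt} G.~Shiu, F.~Tonioni and H.~V.~Tran, arXiv:2303.03418; arXiv:2306.07327.
\bibitem{christ} P.~Christodoulidis, arXiv:1811.06456.
\bibitem{aps} A.~Ashtekar, T.~Pawlowski and P.~Singh, Phys. Rev. D \textbf{74}, 084003 (2006).
\bibitem{as} A.~Ashtekar and P.~Singh, Class. Quantum Grav. \textbf{28}, 213001 (2011).
\bibitem{ps06} P.~Singh, Phys. Rev. D \textbf{73}, 063508 (2006).
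\bibitem{sloan} A.~Ashtekar and D.~Sloan, Gen. Rel. Grav. \textbf{43}, 3619 (2011), arXiv:1103.2475.
\bibitem{xhz} K.~Xiao, X.-K.~He and J.-Y.~Zhu, arXiv:1311.5325.
\bibitem{gupta} D.~Gupta, M.~Sharma, G.~S.~Vicente, R.~O.~Ramos and A.~Wang, arXiv:2603.10380.
\bibitem{bcl} A.~Bhardwaj, E.~J.~Copeland and J.~Louko, arXiv:1812.06841.
\bibitem{lsw} B.-F.~Li, P.~Singh and A.~Wang, arXiv:1807.05236.
\bibitem{rs} E.~Ranken and P.~Singh, Phys. Rev. D \textbf{85}, 104002 (2012), arXiv:1203.3449.
\bibitem{ps09} P.~Singh, Class. Quantum Grav. \textbf{26}, 125005 (2009).
\bibitem{clw} E.~J.~Copeland, A.~R.~Liddle and D.~Wands, Phys. Rev. D \textbf{57}, 4686 (1998).
\end{thebibliography}

\end{document}
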